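\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{\textbf{Ground-states for $M$ coupled semilinear Schr\"odinger equations: a short proof of the characterization theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Correia showed that the ground-states of $M$ coupled Schr\"odinger equations with a common frequency are constant vectors times a scalar ground-state, whatever the signs of the couplings. We derive this from the equality case of Minkowski's inequality, applied once in a suitable basis of $\C^M$. The proof uses no regularity theory, no maximum principle and no property of scalar ground-states. An independent example shows that the existence hypothesis must be read variationally, as it is in the original proof.
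\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be open, $\omega>0$, $0<p<2/(N-2)^+$, and let $K=(k_{ij})$ be a real symmetric $M\times M$ matrix. The system
\begin{equation}\tag{M-NLS}\label{sys}
\Delta u_i-\omega u_i+\sum_{j=1}^M k_{ij}|u_j|^{p+1}|u_i|^{p-1}u_i=0,\qquad u_i\in H^1_0(\Omega;\C),\quad i=1,\dots,M,
\end{equation}
describes standing waves $e^{i\omega t}U$ of coupled Schr\"odinger equations. Its nonzero solutions of least action are the ground-states. They form a set $G$, and those with no zero component form a subset $G^+$. The relevant functionals are
\[
I(U)=\sum_{i=1}^M\int|\nabla u_i|^2+\omega|u_i|^2,\qquad J(U)=\sum_{i,j=1}^M k_{ij}\int|u_i|^{p+1}|u_j|^{p+1},
\]
and the existence hypothesis is
\begin{equation}\tag{Min}\label{min}
I\text{ attains its infimum on }\{J=1\}.
\end{equation}

After treating couplings with a special sign pattern in \cite{C1}, Correia obtained the following description of $G$ for every $K$ \cite[Theorem 1]{C2}.

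\begin{theorem}\label{main}
Assume \eqref{min}. For $X\in[0,\infty)^M$, put
\[
f(X)=\sum_{i,j=1}^M k_{ij}x_i^{p+1}x_j^{p+1},\qquad f_{max}=\max_{|X|=1}f(X),\qquad \mathcal X=\{X:|X|=1,\ f(X)=f_{max}\}.
\]
Then $G$ consists exactly of the maps $U=(a_iu_0)_{1\le i\le M}$, where the $a_i\in\C$ satisfy $f_{max}^{1/2p}(|a_1|,\dots,|a_M|)\in\mathcal X$ and $u_0$ is a ground-state of
\begin{equation}\label{scalar}
\Delta u-\omega u+|u|^{2p}u=0\quad\text{in }\Omega.
\end{equation}
Consequently, $G^+\ne\emptyset$ if and only if some element of $\mathcal X$ has no zero entry, and $G=G^+$ if and only if no element of $\mathcal X$ has a zero entry.
\end{theorem}

Two methods are in use for results of this kind. The first starts from $|\nabla|U||\le|\nabla U|$. In \cite{C2}, one shows that $|U|$ solves a scalar equation and is positive by the maximum principle. One then derives an equation for $|u_i|/|U|$, integrates by parts to see that this ratio is constant, and treats the phases separately. Extensions of the theorem appear in \cite{COT,Mas}. Recent versions of the method for critical inequalities (\cite{Mau}, \cite[Theorem 3.1]{X}) use equality in the gradient inequality directly, but still need $|U|>0$ on a connected set.

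The second method is the closest to ours. Barbosa and Montenegro \cite[Proposition 2.1]{BM} found the extremal maps of the critical Sobolev inequality on $\R^N$ by combining Minkowski's inequality with the scalar inequality for each component. Equality in Minkowski's inequality makes the \emph{moduli} of the components proportional. To pass to the components themselves, one needs scalar extremals to have constant phase. In \cite{BM} these extremals are explicit, but on a general $\Omega$ this step again calls for regularity and the strong maximum principle.

We keep the chain of inequalities of \cite{BM} and remove that step. We write $U$ in an orthonormal basis whose first vector is parallel to one value of $U$. At that value the other coordinates vanish, so proportionality of the moduli makes them vanish everywhere. The ingredients are classical: unitary invariance underlies the vector-valued inequalities of Marcinkiewicz and Zygmund \cite{MZ}, and making a linear combination vanish at a point is a familiar way of showing that an eigenvalue is simple.

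\begin{remark}
In \cite{C2} the hypothesis is called (Exist) and is worded as $G\ne\emptyset$. The proof there begins by identifying $G$ with the set of constrained minimizers of $I$ \cite[Lemma 8]{C2}. That identification is quoted from \cite[Lemma 9]{C1}, which assumes that a minimizer exists. Together, (Exist) and the identification are equivalent to \eqref{min}, so theorem \ref{main} is the whole of what is proved in \cite{C2}. We prove the identification along the way. Under the bare assumption $G\neq\emptyset$ the conclusion is false, as the next result shows.
\end{remark}

\begin{proposition}\label{counter}
Let $N=3$, $M=2$ and $p=\omega=1$. There are a matrix $K$ and a smooth, connected, unbounded $\Omega$ such that $G\ne\emptyset$ and no element of $G$ is a constant vector times a scalar function.
\end{proposition}

Section 2 fixes the notation, and section 3 contains the entire proof of theorem \ref{main}. Section 4 proves proposition \ref{counter}; it serves only to justify the hypothesis and is not used elsewhere. Section 5 records some extensions.

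\section{Preliminaries}

\begin{definition}
The action is the $C^1$ functional $S=\frac12I-\frac1{2p+2}J$ on $(H^1_0(\Omega))^M$. A bound-state is a nonzero critical point of $S$, that is, a nonzero weak solution of \eqref{sys}. A ground-state is a bound-state of least action. Equation \eqref{scalar} is the case $M=1$, $k_{11}=1$.
\end{definition}

Testing the system with $U$ gives $I(U)=J(U)$ for every bound-state. Ground-states are therefore the bound-states with least $I$. We write
\[
q=2p+2,\qquad \|v\|^2=\int|\nabla v|^2+\omega|v|^2,\qquad \sigma=\sigma(\Omega)=\inf_{v\in H_0^1(\Omega)\setminus\{0\}}\frac{\|v\|^2}{\|v\|_q^2}>0,\qquad\lambda=\sigma^{\frac{p+1}p}.
\]
For $\xi\in\C^M$, let $F(\xi)=f(|\xi_1|,\dots,|\xi_M|)$. Then $J(U)=\int F(U)$, $F(t\xi)=|t|^qF(\xi)$ for $t\in\C$, and $F(\xi)\le f_{max}|\xi|^q$.

\begin{remark}\label{facts}
We use two facts from measure theory.
\begin{enumerate}
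\item If $g_j\ge0$ belong to $L^{p+1}$ and $g=\sum g_j\neq0$, then $\|g\|_{p+1}\le\sum\|g_j\|_{p+1}$. Since $p+1>1$, equality forces $g_j=c_jg$ a.e., with constants $c_j$.
\item A point $\zeta$ is an \emph{essential value} of a measurable map $U$ if each neighbourhood of $\zeta$ has a preimage of positive measure. For a.e.\ $x$, $U(x)$ is an essential value. A closed set that contains $U(x)$ for a.e.\ $x$ contains every essential value.
\end{enumerate}
\end{remark}

\section{Proof of theorem 1}

By \eqref{min}, $f_{max}>0$. Replacing $U$ by $f_{max}^{1/2p}U$ and $K$ by $K/f_{max}$, we may assume $f_{max}=1$.

\step{Step 1: a sharp inequality.} Let $U\in (H^1_0(\Omega))^M$ be nonzero. Choose an essential value $\zeta\ne0$ of $U$ and an orthonormal basis of $\C^M$ with $e_1=\zeta/|\zeta|$, and write $U=\sum v_je_j$. Then $|U|^2=\sum|v_j|^2$ and $I(U)=\sum\|v_j\|^2$. From $F(U)\le|U|^q$, Minkowski's inequality and the definition of $\sigma$,
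\begin{equation}\label{chain}
J(U)\le\Big\|\sum_j|v_j|^2\Big\|_{p+1}^{p+1}\le\Big(\sum_j\|v_j\|_q^2\Big)^{p+1}\le\Big(\frac{I(U)}\sigma\Big)^{p+1}.
\end{equation}
Call $U$ \emph{extremal} if equality holds throughout. In that case remark \ref{facts} gives $|\langle U,e_1\rangle|^2=c_1|U|^2$ a.e., and the same relation for $\zeta$ in place of $U$. Hence $c_1=1$, that is, $U=v_1e_1$.

For any $U=ve$ with $e$ a constant unit vector, $J(U)=F(e)\|v\|_q^q$ and $I(U)=\|v\|^2$. It follows that $\inf_{J=1}I=\sigma$ and that the extremals are exactly the maps
\begin{equation}\label{ext}
U=ve,\qquad |e|=F(e)=1,\qquad \|v\|^2=\sigma\|v\|_q^2>0.
\end{equation}

\step{Step 2: ground-states are normalized extremals.} Every bound-state satisfies $I=J\le(I/\sigma)^{p+1}$. Thus it has $I\ge\lambda$, and it is extremal if $I=\lambda$. Conversely, an extremal $U$ with $I(U)=\lambda$ minimizes the nonnegative functional $(I/\sigma)^{p+1}-J$. The derivative of this functional at $U$ is $(p+1)I'(U)-J'(U)=qS'(U)$, so $U$ is a bound-state. Such a $U$ exists, by \eqref{min} and homogeneity. Therefore $G$ is the set of extremals with $I=\lambda$:
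\begin{equation}\label{G}
G=\big\{ve:\ |e|=F(e)=1,\ \|v\|^2=\sigma\|v\|_q^2=\lambda\big\}.
\end{equation}
In particular $\sigma$ is attained, so \eqref{G} also applies with $M=1$, $k_{11}=1$. There it says that the functions $v$ in \eqref{G} are precisely the ground-states of \eqref{scalar}. Finally, $|e|=F(e)=1$ means that the moduli of the entries of $e$ form an element of $\mathcal X$. This is the stated description of $G$, and the assertions on $G^+$ are read off from it. \qed

\begin{remark}
By \eqref{ext}, \eqref{min} holds if and only if $f_{max}>0$ and $\sigma$ is attained. Attainment of $\sigma$ is classical on bounded sets, on $\R^N$ and on infinite parallelepipeds, which are the domains listed in \cite{C2}.
\end{remark}

\section{An example}

We now prove proposition \ref{counter}. That least action solutions may differ from constrained minimizers is a known phenomenon; see \cite{DDGS} for metric graphs. Our domain is a slowly widening tube with a small bulge, from which a thin half-infinite needle is removed. The needle drives positive scalar solutions away. A vector solution with a vortex on the axis hardly feels the needle, and the bulge holds it in place.

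Let $N=3$, $M=2$, $p=\omega=1$, let $(r,\theta,z)$ be cylindrical coordinates, and set $T=\{r<1\}$. We use linear elliptic theory \cite{GT} freely. On a domain with uniformly smooth boundary and outer normal $\nu$, every bound-state, scalar or not, lies in $H^2$ and satisfies
\begin{equation}\label{poh}
\|U\|_\infty\le C_K I(U)^{3/2},\qquad \int_{\partial\Omega}|\nabla U|^2\nu_z=0.
\end{equation}
The bound holds because $|U|^3\in L^2$ and the Green function is dominated by $e^{-|x|}/(4\pi|x|)\in L^2$. The identity, due to Esteban and Lions \cite{EL}, follows on multiplying the system by $\partial_z\overline U$.

For $0<\kappa<1$ and an axisymmetric domain $D$, put
\[
Q(v)=\int|\nabla v|^2+\Big(1+\frac{\kappa^2}{r^2}\Big)v^2,\qquad s(D)=\inf\frac{Q(v)}{\|v\|_4^2},
\]
the infimum being over nonzero real axisymmetric $v\in H_0^1(D)$. By symmetrization of cross-sections, and since the axis has zero capacity, $\sigma(T)$ is approached by axisymmetric functions vanishing near the axis. Hence $s(T)\to\sigma(T)$ as $\kappa\to0$. Fix $\kappa$ so that $s:=s(T)$ satisfies
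\begin{equation}\label{two}
s^2<2\sigma(T)^2.
\end{equation}
For $L>0$, define $K$ through
\[
F(U)=|U|^4-L\big(|u_2|^2-\kappa^2|U|^2\big)^2 .
\]
Let $E(D)$ be the space of $U\in (H_0^1(D))^2$ such that $u_1$ and $e^{-i\theta}u_2$ do not depend on $\theta$. Let $\mu_L(D)$ be the infimum of $I$ on $E(D)\cap\{J=1\}$. The test maps $(\sqrt{1-\kappa^2}\,v,\kappa e^{i\theta}v)$ give $0<\mu_L(D)\le s(D)$.

\step{Step 1: symmetric bound-states.} Suppose that $D=T$, or else that $D\subset2T$, $D\cap\{|z|\ge1\}\subset T$ and $\mu_L(D)<\mu_L(T)$. We claim that $E(D)$ contains a bound-state with $I=\mu^2$, where $\mu=\mu_L(D)$.

This is the usual argument of \cite{BL,Li}. Take a minimizing sequence with $U_n\to U$ weakly and a.e. Expanding the quartic polynomial $F$ gives $1=J(U)+J(U_n-U)+o(1)$. As $J\le I^2/\mu^2$ on $E(D)$, we get $\mu^2\le I(U)^2+(\mu-I(U))^2$. So either $U=0$ or the convergence is strong. On $T$, the Sobolev inequality on unit slices gives
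\begin{equation}\label{nonvan}
J(W)\le\int|W|^4\le C\,I(W)\sup_{k\in\mathbb Z}\Big(\int_{k<z<k+1}|W|^4\Big)^{1/2},
\end{equation}
so translations in $z$ ensure $U\ne0$. In the other case, $U=0$ would allow us to cut $U_n$ off on $\{|z|\le1\}$ at a cost $o(1)$, giving $\mu_L(T)\le\mu$. Thus $U$ is a minimizer and $\mu^{1/2}U$ is critical for $S$ on $E(D)$. This space is the fixed space of an isometric circle action preserving $S$, so it contains the gradient of $S$ at each of its points. Hence $\mu^{1/2}U$ is a bound-state.

\step{Step 2: $\mu_L(T)\to s$ as $L\to\infty$, and $s$ is attained.} Note that $\mu_L(T)$ is nondecreasing in $L$. Let $U_L$ be the bound-states on $T$ from step 1. By \eqref{nonvan}, after translations and along a sequence, $U_L\rightharpoonup U\ne0$. Since $J(U_L)>0$, the term $L\int(|u_{L,2}|^2-\kappa^2|U_L|^2)^2$ stays bounded, so $|u_2|=\kappa|U|$. Therefore $v=|U|$ satisfies $Q(v)\le I(U)$.

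Testing the system with $\chi^2U_L$, where $\chi=\chi(z)$ has compact support, gives
\[
I(\chi U_L)\le\int\chi^2|U_L|^4+(\chi')^2|U_L|^2 .
\]
Letting $L\to\infty$ and then $\chi\to1$, we find $I(U)\le\|v\|_4^4$. Hence
\[
s^2\|v\|_4^4\le Q(v)^2\le I(U)^2\le\|v\|_4^4\lim\mu_L(T)^2\le s^2\|v\|_4^4 .
\]
So $\mu_L(T)\to s$, and $v$ is a minimizer for $s$ with $Q(v)=\|v\|_4^4=s^2$. Off the axis, $v$ solves $-\Delta v+(1+\kappa^2r^{-2})v=v^3$. It is smooth up to $\partial T$, where $\nabla v\ne0$ by Hopf's lemma.

\step{Step 3: a domain without low scalar bound-states.} Fix $g\in C_c^\infty(-1,1)$ with $0\le g\le1$, $g\not\equiv0$. Fix also a closed convex axisymmetric set $B$ with smooth boundary such that
\[
\{r\le1,\ z\le-1\}\subset B\subset\{r\le1,\ z\le0\}.
\]
For small $\delta>0$, $0<\eta\le1$, $\epsilon=\eta/\log^2\delta$ and $0<\tau\le\epsilon$, set
\[
\Omega=\{r<R(z)\}\setminus\delta B,\qquad R(z)=1+\epsilon g(z)-\tau\Big(\frac\pi2-\arctan z\Big).
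\]
On $\Gamma=\{r=R(z),\ |z|\le1\}$ we have $\nu_z\le C\epsilon$, and on the rest of $\partial\Omega$ we have $\nu_z\le0$. In this step, $c$ and $C$ are positive constants independent of $\delta,\eta,\tau$. We claim that, for a fixed small $\eta$ and all small $\delta$, \eqref{scalar} has no bound-state with $\|u\|^2\le s^2$.

Let $u$ be one. Since $\Omega\subset(1+\epsilon)T$, \eqref{two} and scaling give $\int|u|^4=\|u\|^2<2\sigma(\Omega)^2$ for small $\delta$. Multiply $u$ by a phase so that it is positive at some point, and let $w$ be its real or imaginary part. Testing with $w^\pm$,
\[
\sigma(\Omega)\|w^\pm\|_4^2\le\|w^\pm\|^2=\int|u|^2(w^\pm)^2\le\Big(\int_{\pm w>0}|u|^4\Big)^{1/2}\|w^\pm\|_4^2 .
\]
So $w$ cannot change sign, and the strong maximum principle gives $u>0$. By \eqref{poh}, $-Cu\le\Delta u\le u$.

Let $m$ be the value of $u$ at a point with $r=1/2$, $z=0$. Harnack's inequality gives $u\ge cm$ on $\{r=1/2,\ |z|\le2\}$. Along chains of balls, it also gives $u\le Cm\operatorname{dist}(\cdot,\partial\Omega)^{-C}$ near $\Gamma$. The local maximum principle at the boundary \cite[Theorem 9.26]{GT} bounds a subsolution that vanishes there by its $L^t$ mean, for any $t>0$. With $t$ small we get $u\le Cm$ near $\Gamma$, and so $|\nabla u|\le Cm$ on $\Gamma$.

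On $\{\delta<r<1/2,\ |z|<\pi/2\}$, the function $\phi=e^{2r}\log(r/\delta)\cos z$ satisfies $\Delta\phi\ge\phi$. It vanishes on the boundary except at $r=1/2$, so by comparison $u\ge cm\phi/|\log\delta|$. In particular $u\ge cm/|\log\delta|$ at $r=2\delta$, $z=0$. Harnack's inequality and Hopf's barrier, applied to $u(\delta\,\cdot)$ outside the fixed set $B$, now give
\[
|\nabla u|\ge \frac{cm}{\delta|\log\delta|}\quad\text{on }\partial(\delta B)\cap\{z\ge-\delta\}.
\]
The integral of $|\nu_z|$ over this cap is $\pi\delta^2$. The identity in \eqref{poh} therefore yields
\[
\frac{cm^2}{\log^2\delta}\le C\epsilon m^2=\frac{C\eta m^2}{\log^2\delta}.
\]
Fixing $\eta<c/C$ proves the claim.

\step{Step 4: a vector bound-state with $I<s^2$.} Take $v$ from step 2. Let $\chi(r)$ equal $0$ for $r\le\delta$, $1$ for $r\ge\sqrt\delta$, and $2\log(r/\delta)/|\log\delta|$ in between. Test the equation of $v$ with $\chi^2v$. Since $v/r\in L^2$, as $\delta\to0$,
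\[
Q(\chi v)=\int\chi^2v^4+v^2|\nabla\chi|^2\le s^2+\frac4{\log^2\delta}\int_{r<\sqrt\delta}\frac{v^2}{r^2}=s^2+o(\epsilon).
\]
Also $\|\chi v\|_4^4=s^2+o(\epsilon)$, because $\int_{r<\sqrt\delta}v^4\le\sqrt\delta\,\|v/r\|_2\|v\|_6^3$.

Let $w$ be the transport of $\chi v$ by $r\mapsto r+\epsilon g(z)\psi(r)$, where $\psi$ is smooth, vanishes for $r\le1/2$ and equals $1$ near $r=1$. This changes $Q$ and $\|\cdot\|_4^4$ by amounts $\alpha,\beta=O(\epsilon)$. Differentiating in $\epsilon$ and using the equation of $v$ gives Hadamard's formula
\[
\alpha-\frac\beta2=-\epsilon\int_{\partial T}g|\nabla v|^2+o(\epsilon).
\]
Thus $Q(w)-s\|w\|_4^2\le\alpha-\beta/2+o(\epsilon)<0$ for small $\delta$, which we now fix.

Approximate $w$ by an axisymmetric function compactly supported in $\{\delta<r<1+\epsilon g(z)\}$. Its support lies in $\Omega$ for small $\tau$, so we can fix $\tau$ with $s(\Omega)<s$. By step 2, we can then fix $L$ with $\mu_L(\Omega)\le s(\Omega)<\mu_L(T)$. Step 1 gives a bound-state on $\Omega$ with $I<s^2$.

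\step{Step 5: $G\ne\emptyset$.} All parameters are now fixed. Let $U_n$ be bound-states along which $I$ tends to its infimum over all bound-states. By \eqref{poh}, they are bounded in $C^{1,1/2}(\overline\Omega)$, and each tends to $0$ at infinity. A nonzero weak limit would be a ground-state, so suppose that $U_n\to0$ locally uniformly.

Choose $t>0$ such that $\sum_jk_{ij}|\xi_j|^2\le1/2$ for all $i$ whenever $|\xi|\le t$. Since $I(U_n)=J(U_n)$, the set $\{|U_n|\ge t\}$ is nonempty. Take a point of it whose height $z_n$ has least modulus $d_n$; then $d_n\to\infty$. For $|z|<d_n$ we have $\Delta|U_n|^2\ge|U_n|^2$, hence $|U_n|^2\le t^2\cosh z/\cosh d_n$. It follows that $|\nabla U_n|^2\le Ce^{-d_n}$ on $\Gamma$. On $\Gamma_n=\{r=R(z),\ |z-z_n|<1\}$ we have $-\nu_z\ge c/d_n^2$, so \eqref{poh} gives
\[
\int_{\Gamma_n}|\nabla U_n|^2\le Cd_n^2e^{-d_n}\to0 .
\]
After translation by $z_n$, a subsequence converges to a bounded nonzero solution on $T$ or on $\{\delta<r<1-\pi\tau\}$. This solution and its gradient vanish on an open part of the outer boundary. Extend it by zero across that part. Each component then solves $\Delta u=hu$, with $h$ bounded, on a connected open set, and vanishes on an open subset. By unique continuation \cite{JK}, each component is zero, a contradiction.

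\step{Step 6: conclusion.} By steps 4 and 5, ground-states exist and have $I<s^2$. Suppose that one of them is $U=ue$, with $e$ a constant unit vector. Then $0<F(e)\le1$, and the scalar product of the system with $e$ shows that $F(e)^{1/2}u$ solves \eqref{scalar}. Its squared norm is $F(e)I(U)<s^2$, which contradicts step 3. \qed

\section{Further comments}

Section 3 uses only that $\|\cdot\|$ is a Hilbert norm controlling the $L^q$ norm for some $q>2$, and that $F$ is a real $C^1$ function with $F(t\xi)=|t|^qF(\xi)$ for $t\in\C$. So $\Omega$ need be neither smooth nor connected, and any $\omega>-\lambda_1(\Omega)$ is allowed, where $\lambda_1(\Omega)$ is the bottom of the Dirichlet spectrum.

Under \eqref{min}, the same proof applies at the critical exponent and to coercive fractional, magnetic or polyharmonic operators, provided that all components share the operator. In the last two cases scalar ground-states need not have constant phase, so arguments based on positivity are not available.

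\end{document}
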